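\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defin}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{On the Secure Capacity of Single-Source\\ Multiple Unicast Traffic: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a noiseless acyclic network over which one source sends independent messages to $m$ destinations, while an adversary listens to any $k$ edges. Agarwal, Cardone and Fragouli bounded the secure capacity region in terms of min-cuts, and their main theorem states that the bound is tight for $m=2$. Their proof combines a graph decomposition, the multicast and secure multicast theorems, and two code constructions. Here, the theorem is proved using only linear algebra and a union bound. Every node other than the source, destinations included, applies a random matrix to what it receives. The source then sends a random solution of the linear system which requires each destination to output its own message. Decoding is error-free and secrecy is perfect, over any finite field. The argument makes no use of the assumption $m=2$, and hence it gives the secure capacity region for every topology and every number of destinations.
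\end{abstract}

\section{Introduction}

In secure network coding~\cite{CY02}, a source communicates over a network with unit capacity edges, and an adversary who observes any $k$ of them must learn nothing about the message. When all the destinations request the same message, secrecy costs exactly $k$ units of rate.

Agarwal, Cardone and Fragouli~\cite{ACF19} studied the same question when each of $m$ destinations requests its own message. They showed that the total rate to a set $\cA$ of destinations is at most $[M_{\cA}-k]^+$, where $M_{\cA}$ is the min-cut capacity to that set. Their main result~\cite[Theorem~2]{ACF19} is that these bounds describe the secure capacity region when $m=2$. In this paper, we give a short and self-contained proof of this result, which applies without change to every~$m$.

\subsection{Related Work}

The two-destination theorem of~\cite{ACF19} was first presented in~\cite{ACF17}. Its proof uses a result of Ramamoorthy and Wesel~\cite{RW09} to split the network into two private parts and a shared part. This property, called separability, can fail for $m\geq 3$. Earlier, Khisti et al.~\cite{KSK10} had obtained the secrecy capacity region of networks with one sender and two sinks by a different route, which also accommodates a common message. They concatenate a coset code based on maximum rank distance codes with a repetition code, on top of a generic network code. For more destinations, the outer bound was checked numerically on two-layer networks in~\cite{ACF19}, and it was proved tight in~\cite{ACFsep} for separable networks with $m=3$, with $k=1$, or with a special min-cut structure. We are not aware of an earlier proof for arbitrary networks with $m\geq 3$.

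The ideas that we combine are classical. Sending a random solution of a linear system is the coset coding of Ozarow and Wyner~\cite{OW84}. El Rouayheb et al.~\cite{ESS12} applied it to multicast networks, and our Lemma~\ref{lem:coset} is a form of their secrecy criterion. Fixing the decoders first, and letting the source look for an input that makes them all correct, goes back to Marton~\cite{Marton79}. This approach was extended to broadcast networks without secrecy by Kannan et al.~\cite{KRV12}, and it underlies the random binning method of Yassaee et al.~\cite{YAG14}. The two-layer scheme in~\cite[Section~V]{ACF19} also derives its encoder from its decoders. Random linear network codes were studied by Ho et al.~\cite{Ho06}. The union bound over cuts in our Lemma~\ref{lem:cut} is that of Ahlswede et al.~\cite{ACLY00} (see~\cite{ADT11} for a linear version), which we apply to the transposed code on the reversed network~\cite{KEHM04,Riis07}. On that network, the problem resembles multi-source error correction, whose capacity region also has a cut-set form~\cite{Dik11}. None of these results is assumed below.

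\subsection{Contributions}

\begin{enumerate}
\item We prove~\cite[Theorem~2]{ACF19} from first principles. A single scheme covers the whole region, with no graph decomposition, case analysis or time-sharing. The proof does not use any coding theorem, nor even the max-flow min-cut theorem.
\item With the same proof, we show that the outer bound of~\cite{ACF19} is tight for any number of destinations, whether or not the network is separable.
\item As a by-product, we show that over a large field every integer point of the region is achieved with one use of the network and $k$ key symbols.
\end{enumerate}

\subsection{Paper Organization}

Section~\ref{sec:setup} recalls the model. Section~\ref{sec:outer} proves the outer bound, and Section~\ref{sec:scheme} proves that it is tight. Section~\ref{sec:comp} compares the proof with the earlier ones.

\section{Setup and problem formulation}
\label{sec:setup}

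We write $[m]:=\{1,\ldots,m\}$ and $[a]^+:=\max\{0,a\}$. For numbers $R_1,\ldots,R_m$ and $\cA\subseteq[m]$, we let $R_{\cA}:=\sum_{i\in\cA}R_i$, and we define $r_{\cA}$ likewise. For messages and vectors, a set in the subscript denotes the corresponding tuple. Entropies are in base $q$.

The model is that of~\cite{ACF19}. The network is a finite directed acyclic graph $(\cV,\cE)$, possibly with parallel edges, in which each edge carries one symbol of $\F_q$ per use. The edges that enter and leave a node $v$ form the sets $\cI(v)$ and $\cO(v)$. The source $S$ has $\cI(S)=\emptyset$, and the destinations $D_1,\ldots,D_m$ have $\cO(D_i)=\emptyset$. All other nodes are called intermediate. The source holds independent messages $W_1,\ldots,W_m$ and unlimited private randomness. No other node has randomness.

A code of block length $n$ places a vector $X_e\in\F_q^n$ on each edge $e$. If $e\in\cO(S)$, then $X_e$ is a function of the messages and of the source randomness. If $e\in\cO(v)$ with $v\neq S$, then $X_e$ is a function of $X_{\cI(v)}$. The rates of the code are $R_i=H(W_i)/n$.

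\begin{defin}[Secure Capacity Region]
\label{def:cap}
A rate tuple is \textbf{securely achievable} if some code with these rates satisfies
\begin{align}
H(W_i\,|\,X_{\cI(D_i)})&=0, \qquad \forall i\in[m], \label{eq:dec}\\
I(W_{[m]};X_{\cZ})&=0, \qquad \forall \cZ\subseteq\cE \text{ with } |\cZ|\leq k. \label{eq:sec}
\end{align}
The closure of the set of such tuples is the \textbf{secure capacity region}.
\end{defin}

\begin{defin}[Min-cut]
A \textbf{cut} for $\cA\subseteq[m]$ is a set of edges that meets every directed path from $S$ to a destination $D_i$ with $i\in\cA$. The smallest size of such a cut is denoted by $M_{\cA}$.
\end{defin}

\section{Outer bound}
\label{sec:outer}

The outer bound is~\cite[Theorem~1]{ACF19}. We include the standard cut argument, so that the paper is self-contained.

\begin{thm}
\label{thm:outer}
Every tuple in the secure capacity region satisfies
\begin{align}
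\label{eq:region}
R_{\cA}\leq [M_{\cA}-k]^+, \qquad \forall \cA\subseteq[m].
\end{align}
\end{thm}

\begin{proof}
Let $\cC$ be a cut for $\cA$ of size $M_{\cA}$, and let $\cZ\subseteq\cC$ have size $\min\{k,M_{\cA}\}$. Consider an edge $e$ such that every path from $S$ that ends with $e$ meets $\cC$. Either $e\in\cC$, or $e$ leaves a node $v\neq S$ whose incoming edges all have the same property. By induction in topological order, $X_e$ is a function of $X_{\cC}$. This applies to the edges that enter $D_i$, $i\in\cA$, and so $W_{\cA}$ is a function of $X_{\cC}$ by~\eqref{eq:dec}. Therefore,
\begin{align*}
nR_{\cA}=H(W_{\cA})
\stackrel{\rm (a)}{=}H(W_{\cA}\,|\,X_{\cZ})
\stackrel{\rm (b)}{\leq} H(X_{\cC}\,|\,X_{\cZ})
\stackrel{\rm (c)}{\leq} n|\cC\setminus\cZ|=n[M_{\cA}-k]^+,
\end{align*}
where (a) follows from~\eqref{eq:sec}, (b) holds because $X_{\cC}$ determines $W_{\cA}$, and (c) holds because each edge carries $n$ symbols. The inequalities persist in the closure.
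\end{proof}

\section{Capacity achieving scheme for any number of destinations}
\label{sec:scheme}

In this section, we prove the following theorem. Its case $m=2$ is~\cite[Theorem~2]{ACF19}.

\begin{thm}
\label{thm:main}
For every network, every $m$ and $k$, and every field $\F_q$, the secure capacity region is the set of non-negative tuples that satisfy~\eqref{eq:region}. In particular, for $m=2$ it is given by
\begin{align*}
R_1\leq[M_{\{1\}}-k]^+,\qquad R_2\leq[M_{\{2\}}-k]^+,\qquad R_1+R_2\leq[M_{\{1,2\}}-k]^+.
\end{align*}
\end{thm}

We first describe a linear scheme that works unless the destinations' outputs and the adversary's observations satisfy a linear relation. We then show that a random code is unlikely to have any such relation.

\subsection{Secure Transmission Scheme}

Fix a block length $n$ and integers $r_1,\ldots,r_m\geq 0$, and let $W_i$ be uniform on $\F_q^{r_i}$. Each node $v\neq S$ multiplies the column vector that it receives by a matrix $L_v$ over $\F_q$:
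\begin{align}
\label{eq:code}
X_{\cO(v)}=L_vX_{\cI(v)} \ \text{ if $v$ is intermediate}, \qquad
Y_i=L_vX_{\cI(v)}\in\F_q^{r_i} \ \text{ if } v=D_i.
\end{align}
The matrices are known to everyone, including the adversary. Once they are fixed, each $X_e$ and the output $Y:=(Y_1,\ldots,Y_m)$ are linear functions of the vector $x:=X_{\cO(S)}$ sent by the source.

\begin{defin}[Leak]
\label{def:leak}
A \textbf{test} $(u,z)$ consists of row vectors $u_i\in\F_q^{r_i}$, $i\in[m]$, not all zero, and row vectors $z_e\in\F_q^n$, $e\in\cE$, at most $k$ of which are non-zero. Its \textbf{support} is $\{i:u_i\neq 0\}$. A test is a \textbf{leak} if
\begin{align}
\label{eq:leak}
\sum_{i\in[m]}u_iY_i(x)+\sum_{e\in\cE}z_eX_e(x)=0 \qquad\text{for all } x.
\end{align}
\end{defin}

\begin{lem}
\label{lem:coset}
If some choice of the matrices $L_v$ has no leak, then $(r_1/n,\ldots,r_m/n)$ is securely achievable.
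\end{lem}

\begin{proof}
Let $\cZ\subseteq\cE$ with $|\cZ|\leq k$. We claim that, for every message tuple $w$, there is an input $x_{w,\cZ}$ with
\begin{align}
\label{eq:onto}
Y(x_{w,\cZ})=w \qquad\text{and}\qquad X_{\cZ}(x_{w,\cZ})=0.
\end{align}
Otherwise, $Y$ maps the kernel of $X_{\cZ}$ into a proper subspace, and so a linear form $\sum_i u_iY_i$ with $u\neq 0$ vanishes on that kernel. This form is then a linear combination of the coordinates of $X_{\cZ}$, which gives a leak. The scheme is now as follows.
\begin{itemize}
\item \textbf{Encoding.} Given $W_{[m]}=w$, the source sends a uniformly random solution $x$ of $Y(x)=w$. Solutions exist by~\eqref{eq:onto}.
\item \textbf{Decoding.} Destination $D_i$ computes $Y_i$, which equals $W_i$. This gives~\eqref{eq:dec}.
\item \textbf{Security.} Given $W_{[m]}=w$, the input $x$ is distributed as $x_{w,\cZ}+K$, where $K$ is uniform on the kernel of $Y$. By~\eqref{eq:onto}, the observation $X_{\cZ}(x)$ is distributed as $X_{\cZ}(K)$, whatever the value of $w$. This gives~\eqref{eq:sec}. \qedhere
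\end{itemize}
\end{proof}

\subsection{Optimality of the Scheme}

We now draw all the entries of all the matrices $L_v$ independently and uniformly from $\F_q$.

\begin{lem}
\label{lem:cut}
A fixed test with support $\cA$ is a leak with probability at most $2^{|\cV|}q^{-nM_{\cA}}$.
\end{lem}

\begin{proof}
We express the left-hand side of~\eqref{eq:leak} in terms of $x$ by back-substitution. Visit the nodes $v\neq S$ in reverse topological order, and define row vectors $c_e\in\F_q^n$ by
\begin{align}
\label{eq:back}
c_{\cI(v)}:=b_vL_v+z_{\cI(v)}, \qquad\text{where }\
b_v:=\begin{cases} u_i & \text{if } v=D_i,\\ c_{\cO(v)} & \text{if $v$ is intermediate.}\end{cases}
\end{align}
Multiplying~\eqref{eq:back} by $X_{\cI(v)}$, using~\eqref{eq:code}, and summing over $v\neq S$, we obtain
\begin{align*}
\sum_{e\in\cE}c_eX_e=\sum_{e\in\cE\setminus\cO(S)}c_eX_e+\sum_{i\in[m]}u_iY_i+\sum_{e\in\cE}z_eX_e .
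\end{align*}
Thus, the left-hand side of~\eqref{eq:leak} equals $c_{\cO(S)}\,x$, and the test is a leak exactly when $c_{\cO(S)}=0$.

Let $\cT\subseteq\cV\setminus\{S\}$ contain every $D_i$ with $i\in\cA$, and let $\partial\cT$ be the set of edges that enter $\cT$ from outside. This set is a cut for $\cA$, and so $|\partial\cT|\geq M_{\cA}$. Consider the event
\begin{align*}
F_{\cT}:\qquad b_v\neq 0 \ \text{ for all } v\in\cT, \qquad\text{and}\qquad c_e=0 \ \text{ for all } e\in\partial\cT .
\end{align*}
If the test is a leak, then $F_{\cT}$ occurs for $\cT=\{v\neq S: b_v\neq 0\}$. Indeed, this set contains every $D_i$ with $i\in\cA$, and each edge of $\partial\cT$ leaves either $S$ or an intermediate node $v$ with $c_{\cO(v)}=b_v=0$.

Now fix $\cT$, and reveal each matrix $L_v$ when $v$ is visited. The vector $b_v$ depends only on the matrices revealed earlier. Given those matrices, if $b_v\neq0$, then $b_vL_v$ is uniformly distributed, and hence so is $c_{\cI(v)}$. The conditions that $F_{\cT}$ imposes at a node $v\in\cT$ and on its incoming edges therefore hold with conditional probability at most $q^{-n|\cI(v)\cap\partial\cT|}$. Taking the product over $v\in\cT$ gives
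\begin{align*}
\Pr[F_{\cT}]\leq q^{-n|\partial\cT|}\leq q^{-nM_{\cA}}.
\end{align*}
The lemma follows, since there are at most $2^{|\cV|}$ sets $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:outer}, only achievability remains. Let a non-negative tuple satisfy~\eqref{eq:region}, and put $\cJ:=\{i:R_i>0\}$. For non-empty $\cA\subseteq\cJ$ we have $R_{\cA}>0$, and so~\eqref{eq:region} reads $R_{\cA}+k\leq M_{\cA}$. Fix $0<\epsilon<1$ and let $r_i:=\lfloor(1-\epsilon)nR_i\rfloor$.

Since $r_i=0$ for $i\notin\cJ$, the support of a test is a non-empty subset $\cA$ of $\cJ$. For a given support, there are at most $q^{r_{\cA}}$ choices of $u$ and at most $2^{|\cE|}q^{nk}$ choices of $z$. By Lemma~\ref{lem:cut},
\begin{align}
\label{eq:count}
\mathbb{E}[\text{number of leaks}]\ \leq\ 2^{|\cV|+|\cE|}\sum_{\emptyset\neq\cA\subseteq\cJ}q^{\,r_{\cA}+nk-nM_{\cA}}.
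\end{align}
The exponent of each term is at most $-\epsilon nR_{\cA}$, and so the right-hand side is less than $1$ for all large $n$. Some choice of the matrices then has no leak, and $(r_1/n,\ldots,r_m/n)$ is securely achievable by Lemma~\ref{lem:coset}. Letting $n\to\infty$ and then $\epsilon\to0$ shows that $(R_1,\ldots,R_m)$ lies in the secure capacity region.
\end{proof}

As an illustration, let $k=n=1$. Suppose that $S$ sends $x_1$ directly to $D_1$, $x_2$ directly to $D_2$, and $x_3$ to an intermediate node that forwards it to both destinations. Take $Y_1=x_1+x_3$ and $Y_2=x_2+x_3$. Each edge carries one coordinate of $x$, whereas each non-zero combination of $Y_1$ and $Y_2$ involves at least two. Hence, there is no leak. The solutions of $Y(x)=(W_1,W_2)$ are $x=(W_1-\kappa,\,W_2-\kappa,\,\kappa)$ with $\kappa\in\F_q$. A common key thus travels on the shared part of the network and the encrypted messages on the private parts. This is the arrangement designed in~\cite{ACF19}, obtained here by solving a linear system.

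\begin{rem}
The recursion~\eqref{eq:back} runs the transposed code on the reversed network. There, $D_i$ sends $u_i$, an adversary adds errors $z_e$ on at most $k$ edges, and $S$ receives $c_{\cO(S)}$. A leak is a non-zero message tuple that the adversary can cancel. The exponent in~\eqref{eq:count} compares the $r_{\cA}+nk$ symbols of the messages and errors with the $nM_{\cA}$ symbols that must vanish on a cut.
\end{rem}

\section{Comparisons}
\label{sec:comp}

\subsection{Comparison with the Earlier Proofs}

The proof in~\cite{ACF19} first establishes separability, by means of the max-flow min-cut theorem and a path recoloring procedure. It then distinguishes two cases, according to whether $k$ is at least the capacity of the shared part. One case uses the multicast theorem and the other uses the secure multicast theorem. Both need a determinant argument to choose the encryption matrix, followed by time-sharing. The route of~\cite{KSK10} relies on generic network codes and on maximum rank distance codes. For private messages, Lemmas~\ref{lem:coset} and~\ref{lem:cut} and the count~\eqref{eq:count} replace all of these ingredients.

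The saving comes from the order of the choices. The schemes in~\cite{ACF19,ACFsep} first decide how the keys are sent, and must then make sure that every destination can remove them. This is the step that depends on separability and on the value of $m$. Here, the decoders come first and the key space is defined as their common kernel, so that the keys cancel automatically.

The earlier proofs do provide information that ours does not. The one in~\cite{ACF19} shows that routing suffices on the private parts of a two-destination network, and the one in~\cite{KSK10} also handles a common message.

\subsection{Block Length and Number of Keys}

Definition~\ref{def:cap} restricts neither the block length nor the amount of randomness. However, over a large field, the scheme in~\cite{ACF19} reaches its corner points with one use of the network and $k$ key symbols. The count~\eqref{eq:count} recovers this feature as well, for every $m$.

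\begin{cor}
\label{cor:scalar}
Let $R_1,\ldots,R_m$ be non-negative integers that satisfy~\eqref{eq:region}. For every sufficiently large field $\F_q$, this tuple is securely achieved by a linear code with $n=1$ in which the source uses $k$ random symbols.
\end{cor}

\begin{proof}
Add a new source $S'$, joined to $S$ by $R_{[m]}+k$ parallel edges. A secure code for the enlarged network gives one for the original network, because $S$ can simulate $S'$. A cut of the enlarged network contains either all the new edges or a cut of the original network. Hence, with $\cJ$ as above, $R_{\cA}+k\leq M_{\cA}$ still holds for all non-empty $\cA\subseteq\cJ$.

Apply~\eqref{eq:count} to the enlarged network with $n=1$ and $r_i=R_i$. No exponent is positive, and so the expected number of leaks is at most a constant $\gamma$ that does not depend on $q$. The $q-1$ non-zero multiples of a leak are distinct leaks. Thus, a leak exists with probability at most $\gamma/(q-1)$, which is less than $1$ for large $q$, and Lemma~\ref{lem:coset} applies. Finally, $x$ has $R_{[m]}+k$ coordinates and $Y$ is onto. The kernel of $Y$, from which the source draws its randomness, therefore has dimension $k$.
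\end{proof}

\end{document}
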